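\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,eucal}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\codim}{codim}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ld}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\Wedge}{{\textstyle\bigwedge}}

\begin{document}

\begin{abstract}
The skew group algebra of a finite group $G$ acting on a polynomial ring $S(V)$ has deformations of Lusztig type, which alter the group action, and of Drinfeld type, which alter the commutators of the variables. Shepler and Witherspoon proved that each deformation of the first kind is isomorphic to one of the second kind if the characteristic $p$ does not divide $|G|$. We find the exact range of this theorem, over infinite fields, among all linear groups with no nontrivial normal $p$-subgroup, and thus among all completely reducible groups. The conclusion holds if and only if $H^1(G,V^*)=0$ and $G$ has no factor on an explicit list of groups generated by transvections. The list is empty for $p\geq 7$. The same criterion governs, over every field, the deformations that alter both sets of relations. For each group on the list we give a closed formula for a graded affine Hecke algebra that has no presentation of Drinfeld type.
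\end{abstract}

\title[Lusztig and Drinfeld deformations]{Lusztig and Drinfeld deformations of skew group algebras in the modular setting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC-Numbers: 20C08, 20C20, 20H30, 16S80}
\maketitle

\section{Introduction}

Graded affine Hecke algebras come with two presentations. That of Lusztig~\cite{Lusztig} keeps a polynomial ring as a subalgebra and perturbs the way a Coxeter group moves past it. That of Drinfeld~\cite{Drinfeld} keeps the action of the group and perturbs the commutators of the variables. Ram and Shepler~\cite{RS} found a change of variables carrying the first to the second. Shepler and Witherspoon placed both patterns in one family $\cH_{\ld,\kappa}$ of Poincar\'e-Birkhoff-Witt (PBW) deformations of the skew group algebra $S(V)\# G$ of an arbitrary finite group. They proved that every Lusztig-type member $\cH_{\ld,0}$ is isomorphic to a Drinfeld-type member $\cH_{0,\kappa}$, provided that the characteristic $p$ does not divide $|G|$ \cite[Theorem~4.1]{SW15}. Later work reached the same conclusion for all $\cH_{\ld,\kappa}$ under the same hypothesis (see \cite[Theorem~7.1]{SW18} and \cite[Theorem~4.1]{KS}). The proofs average over $G$, and small examples show that some hypothesis is needed. In the modular setting, Krawzik and Shepler~\cite{KS} classified the deformations for the permutation representation of the symmetric group when $p\neq 2$, and Lawson and Shepler~\cite{LS} found the first order deformations for cyclic groups. These results leave open which modular groups satisfy the conclusion of the theorem.

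We answer this question for every finite group $G\subset \GL(V)$ with no nontrivial normal $p$-subgroup. This includes all completely reducible groups and all faithful representations of nonabelian simple groups. The conclusion holds exactly when $H^1(G,V^*)=0$ and $G$ has no \emph{exceptional factor}. The groups that occur as exceptional factors are the orthogonal, symmetric, and dihedral groups and $\SL_2(q)$ in characteristic~$2$, the groups $\SL_3(q)$ and $\SU_3(q)$ in characteristic~$3$, and
$$\SL_3(2),\qquad \SL_3(5),\qquad \SL_3(8),\qquad \SU_3(4).$$
Thus the theorem of Shepler and Witherspoon holds for $\SL_3(7)$ and $\SL_3(11)$ on their natural modules, but fails for $\SL_3(5)$.

Transvections are the source of the difficulty. They give rise to first order deformations of the group action, and one must decide which of these come from actual algebras. Some do not: the group $\SL_4(2)$ has a nontrivial first order deformation of its action, although all its PBW deformations are of Drinfeld type. For the exceptional groups we construct the algebras explicitly. The main step is a cancellation of poles on a projective space, similar in spirit to the one behind the commutativity of Dunkl operators~\cite{Dunkl}. We also use the classification of irreducible groups generated by transvections.

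In Section~\ref{sec:PBW} we rewrite the PBW conditions of~\cite{SW15} in terms of a group cocycle. Theorem~\ref{thm:criterion} shows, for any finite group and any action, that the class of this cocycle decides whether a given algebra is of Drinfeld type. We state the main result, Theorem~\ref{thm:main}, in Section~\ref{sec:modular} and prove its two directions in Sections~\ref{sec:obstructions} and~\ref{sec:exceptional}. The examples in Section~\ref{sec:examples} show that the hypothesis on normal $p$-subgroups cannot be dropped, and that vanishing of first order deformations is the wrong criterion in every positive characteristic. We do not obtain a list covering all groups with a normal $p$-subgroup.

Throughout, $k$ is a field with algebraic closure $\bar k$, and $\ot=\ot_k$. We write ${}^g v$ for the action of a group element $g$, and $Z(g)$ for its centralizer in $G$. Standard facts on group cohomology may be found in~\cite{Brown}.

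\section{Filtered algebras and the PBW conditions}\label{sec:PBW}

Let $G$ be a finite group acting linearly, perhaps not faithfully, on a finite dimensional vector space $V$. Given linear maps $\ld:kG\ot V\to kG$ and $\kappa:V\ot V\to kG$ with $\kappa$ alternating, let $\cH_{\ld,\kappa}$ be the algebra generated by $V$ and $kG$ with relations
$$
vw-wv=\kappa(v,w),\qquad gv-{}^gv\,g=\ld(g,v)\qquad (v,w\in V,\ g\in G).
$$
It has a filtration $F_0\subset F_1\subset\cdots$ with $G$ in degree $0$ and $V$ in degree $1$. If $v_1,\ldots,v_n$ is a basis of $V$, the monomials $v_1^{i_1}\cdots v_n^{i_n}g$ of degree at most $j$ span $F_j$. The algebra has the {\bf PBW property} when all these monomials are linearly independent. We say that such an algebra is of {\bf Drinfeld type} if it is isomorphic to some $\cH_{0,\kappa'}$ as a filtered algebra. The isomorphism must carry each $F_j$ onto $F_j$, but it need not fix $G$.

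Let $\ld_h$ and $\kappa_h$ denote the coefficients of $h\in G$ in $\ld$ and $\kappa$.

\begin{thm}[{\cite[Theorem~3.1]{SW15}}]\label{thm:SW}
Over any field, $\cH_{\ld,\kappa}$ has the PBW property if and only if, for all $g,h\in G$ and $u,v,w\in V$,
\begin{enumerate}
\item $\ld(gh,v)=\ld(g,{}^hv)h+g\ld(h,v)$;
\item $\kappa({}^gu,{}^gv)g-g\kappa(u,v)=\ld(\ld(g,v),u)-\ld(\ld(g,u),v)$;
\item $\ld_h(g,v)({}^hu-{}^gu)=\ld_h(g,u)({}^hv-{}^gv)$;
\item $\kappa_g(u,v)({}^gw-w)+\kappa_g(v,w)({}^gu-u)+\kappa_g(w,u)({}^gv-v)=0$;
\item $\ld(\kappa(u,v),w)+\ld(\kappa(v,w),u)+\ld(\kappa(w,u),v)=0$.
\end{enumerate}
\end{thm}

For $a\in G$, let $N_a\subset V^*$ be the annihilator of the fixed space $V^a$. It is also the image of $a-1$ on $V^*$. Set
$$
C^j_a=\{\omega\in\Wedge^jV^*: N_a\wedge\omega=0\},\qquad
C^j=\bigoplus_{a\in G}C^j_a\,a\ \subset\ \Wedge^jV^*\ot kG,
$$
with $G$ acting by ${}^g(\omega\, a)={}^g\omega\,gag^{-1}$. Then $C^1_a$ is $V^*$, $N_a$, or $0$ according as $\codim V^a$ is $0$, $1$, or larger. If $\codim V^a=2$, then $C^2_a=\Wedge^2N_a$. Note that
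\begin{equation}\label{absorb}
{}^af\wedge\omega=f\wedge\omega\qquad\text{for } f\in V^*,\ \omega\in C^j_a .
\end{equation}
We encode $\ld$ by the function $c:G\to V^*\ot kG$, written $c(g)=\sum_a c_a(g)\,a$, for which
$$\ld(g,v)=c(g)({}^gv)\,g .$$

\begin{prop}\label{prop:cocycle}
Conditions (1) and (3) together say that $c$ is a $1$-cocycle of $G$ with values in $C^1$. Condition (4) says that $\kappa\in C^2$. Given (1) and (3), Condition (2) says that ${}^g\kappa-\kappa=\sum_h Q_h(g)\,h$ for all $g\in G$, where
\begin{equation}\label{Q}
Q_h(g)=\sum_{ab=h}\big(c_a(g)-c_a(b)\big)\wedge c_b(g).
\end{equation}
In particular, $\cH_{\ld,0}$ has the PBW property if $c$ is a cocycle in $C^1$ and all $Q_h(g)$ vanish.
\end{prop}

\begin{proof}
In (1), replace $v$ by ${}^{(gh)^{-1}}v$ and multiply on the right by $(gh)^{-1}$. The result is $c(gh)=c(g)+{}^gc(h)$. Applying linear forms, we see that $f\in V^*$ lies in $C^1_a$ exactly when
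\begin{equation}\label{C1}
f(v)({}^au-u)=f(u)({}^av-v)\qquad\text{for all } u,v\in V.
\end{equation}
So (3), with $h=ag$, says that $c_a(g)\in C^1_a$. In the same way, (4) says that $\kappa_g\in C^2_g$.

In (2), replace $u,v$ by ${}^{g^{-1}}u,{}^{g^{-1}}v$ and multiply on the right by $g^{-1}$. The left side becomes $(\kappa-{}^g\kappa)(u,v)$. By (1), we have $\ld(bg,{}^{g^{-1}}u)g^{-1}=\ld(b,u)+b\,c(g)(u)$. Thus the right side becomes the value at $(u,v)$ of
$$\sum_{a,b}\big({}^{b^{-1}}c_a(b)-c_a(g)\big)\wedge c_b(g)\;ab .$$
By \eqref{absorb}, this equals $-\sum_h Q_h(g)h$.
\end{proof}

\section{Drinfeld type and group cohomology}\label{sec:criterion}

The isomorphisms in \cite{RS,SW15} have the form $v\mapsto v+\gamma(v)$. We first record the effect of such a substitution on $c$, and then show that no other isomorphisms are needed.

\begin{lemma}\label{lem:gauge}
Suppose $\cH_{\ld,\kappa}$ has the PBW property and $\gamma\in C^1$. Then $\cH_{\ld,\kappa}$ is isomorphic, as a filtered algebra, to a PBW algebra $\cH_{\ld',\kappa'}$ with cocycle $c'(g)=c(g)+{}^g\gamma-\gamma$.
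\end{lemma}

\begin{proof}
For any $\gamma\in V^*\ot kG$, the elements $v'=v+\gamma(v)$ of $\cH_{\ld,\kappa}$ satisfy
\begin{align}
gv'g^{-1}&=({}^gv)'+\big(c(g)+{}^g\gamma-\gamma\big)({}^gv),\label{gauge1}\\
u'v'-v'u'&\equiv\sum_a\big(\gamma_a(v)(u-{}^au)-\gamma_a(u)(v-{}^av)\big)a \pmod{kG}.\label{gauge2}
\end{align}
If $\gamma\in C^1$, then $\kappa'(u,v)=u'v'-v'u'$ lies in $kG$ by \eqref{C1}. We obtain a homomorphism $\cH_{\ld',\kappa'}\to\cH_{\ld,\kappa}$ with $v\mapsto v'$ and $g\mapsto g$, which maps each $F_j$ onto $F_j$. The monomials span the source and form a basis of the target. Comparing dimensions shows that the map is an isomorphism and that the source has the PBW property.
\end{proof}

\begin{thm}\label{thm:criterion}
Let $G$ be any finite group acting linearly on $V$ over any field. A PBW algebra $\cH_{\ld,\kappa}$ is of Drinfeld type if and only if the class of $c$ in $H^1(G,C^1)$ is zero.
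\end{thm}

\begin{proof}
Lemma~\ref{lem:gauge} gives one direction. For the other, observe that $\cH_{0,\kappa'}$ is graded by $\ZZ/2$, with $V$ odd and $G$ even. The odd part $Y$ of $F_1$ is an $F_0$-bimodule with
$$F_1=F_0\oplus Y\qquad\text{and}\qquad Y^2\cap F_1\subset F_0 .$$
A filtered isomorphism transports $Y$ to a subspace of $\cH_{\ld,\kappa}$ with the same properties. There $F_0=kG$, so there is a unique $\gamma\in V^*\ot kG$ with $v+\gamma(v)\in Y$ for all $v\in V$. Then \eqref{gauge1} forces $c(g)+{}^g\gamma-\gamma=0$. The commutator \eqref{gauge2} lies in $Y^2\cap F_1$, which forces $\gamma\in C^1$ by \eqref{C1}.
\end{proof}

When the characteristic does not divide $|G|$, the group $H^1(G,C^1)$ is zero and we recover \cite[Theorem~4.1]{SW15}.

From now on, $k$ has characteristic $p>0$ and $G\subset\GL(V)$. A {\bf transvection} is an element $s=1+\alpha_s\ot f_s$ with $\alpha_s\in V$ and $f_s\in V^*$ nonzero and $f_s(\alpha_s)=0$. We call $k\alpha_s$ its {\bf root line} and $V^s=\ker f_s$ its {\bf hyperplane}. By Shapiro's lemma, $H^1(G,C^1)$ is the direct sum of the groups $H^1(Z(a),C^1_a)$ over conjugacy classes. A diagonalizable reflection $a$ contributes nothing, since it is central in $Z(a)$ and acts on the line $N_a$ by a scalar other than $1$. Hence
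\begin{equation}\label{shapiro}
H^1(G,C^1)\cong H^1(G,V^*)\oplus\bigoplus_{s}H^1(Z(s),kf_s),
\end{equation}
where $s$ runs over the conjugacy classes of transvections. The components of the class of $c$ are the classes of $c_1$ and of the restrictions $c_s|_{Z(s)}$.

Let $Z^\circ(s)$ be the stabilizer of $f_s$ in $Z(s)$. It is a normal subgroup of index prime to $p$. The class of $c_s|_{Z(s)}$ is therefore determined by the homomorphism
$$\theta_s=c_s|_{Z^\circ(s)}:\ Z^\circ(s)\to kf_s,$$
which is unchanged when a coboundary is added to $c$. The cocycle identity gives
$$\theta_s(zgz^{-1})={}^z\theta_s(g)\qquad\text{for } z\in Z(s).$$
Writing $[z,g]=zgz^{-1}g^{-1}$, we conclude that for $g\in Z^\circ(s)$,
\begin{equation}\label{kill}
\theta_s(g)=0\quad\text{if }\ \theta_s([z,g])=0\ \text{ for some } z\in Z(s)\setminus Z^\circ(s).
\end{equation}

\section{Modular setting and groups generated by transvections}\label{sec:modular}

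Let $R$ be the normal subgroup of $G$ generated by its transvections. We assume that $R$ has no nontrivial normal $p$-subgroup. This is so whenever $G$ has none, and in particular whenever $V$ is completely reducible.

Let $V_1,\ldots,V_l$ be the nontrivial composition factors of the $R$-module $V\ot\bar k$. The kernel of the action of $R$ on $\bigoplus V_i$ is a normal $p$-subgroup, hence trivial. As $s-1$ has rank one, each transvection $s$ of $G$ acts nontrivially on exactly one $V_i$. Let $T_i$ be generated by those that act nontrivially on $V_i$. Then
$$R=T_1\times\cdots\times T_l,$$
each $T_i$ is an irreducible subgroup of $\GL(V_i)$ generated by transvections, and $G$ permutes the $T_i$ by conjugation. We call the $T_i$ the {\bf factors} of $G$.

Let $G_i$ be the normalizer of $T_i$ in $G$. By Clifford's theorem, we may identify $V_i$ with the unique composition factor $V'/V''$ of the $G_i$-module $V\ot \bar k$ on which $T_i$ acts nontrivially. Let $\Gamma_i$ and $K_i$ be the image and kernel of $G_i\to\GL(V_i)$. Then $K_i$ centralizes $T_i$ and contains the other factors. If $s\in T_i$ is a transvection of $V$, then $Z(s)\subset G_i$, the vector $\alpha_s$ lies in $V'$, and $f_s$ vanishes on $V''$. The two induce a nonzero vector and a nonzero linear form on $V_i$. So the action of $Z(s)$ on $kf_s$ can be read off from $V_i$, and $K_i\subset Z^\circ(s)$.

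The possible factors are known from work of Wagner~\cite{Wagner}, Zalesskii and Serezhkin~\cite{ZS}, Pollatsek~\cite{Pollatsek}, and Kantor~\cite{Kantor}. We use the formulation in \cite[Theorem~1.4]{Eberhard}.

\begin{thm}\label{thm:kantor}
Let $n\geq2$. Up to conjugacy, a finite irreducible subgroup of $\GL_n(\bar k)$ generated by transvections is one of the following, where $q$ is a power of $p$:
\begin{enumerate}
\item $\SL_n(q)$, $\SU_n(q)$, or $\Sp_n(q)$;
\item for $p=2$ and $n$ even, $\mathrm{O}^{\pm}_n(q)$ or one of the symmetric groups $S_{n+1},S_{n+2}\subset\Sp_n(2)$;
\item for $p=2$, a monomial group $(\ZZ/a)^{n-1}\rtimes S_n$ with $a>1$ odd;
\item $\SL_2(5)\subset\SL_2(9)$, $3\cdot A_6\subset\SL_3(4)$, or $3\cdot\mathrm{P}\Omega_6^{-,\pi}(3)\subset\SL_6(4)$.
\end{enumerate}
\end{thm}

The groups in (4) contain nontrivial scalars. We call the factor $T_i$ {\bf exceptional} if $\Gamma_i=T_i$ and $T_i\subset\GL(V_i)$ is one of the following:
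\begin{itemize}
\item[(E1)] an orthogonal or symmetric group as in (2), or a dihedral group as in (3) with $n=2$;
\item[(E2)] $\SL_2(q)$ with $q\geq4$ even;
\item[(E3)] $\SL_3(q)$ or $\SU_3(q)$ with $q$ a power of $3$, or $\SL_3(2)$, $\SL_3(5)$, $\SL_3(8)$, $\SU_3(4)$.
\end{itemize}
Note that (E1) includes $\SL_2(2)=S_3$ and $\Sp_4(2)=S_6$.

\begin{thm}\label{thm:main}
Let $k$ be a field of characteristic $p>0$. Let $G\subset\GL(V)$ be a finite group whose transvections generate a subgroup with no nontrivial normal $p$-subgroup. Consider these statements:
\begin{itemize}
\item[(a)] Every PBW algebra $\cH_{\ld,0}$ is of Drinfeld type.
\item[(b)] Every PBW algebra $\cH_{\ld,\kappa}$ is of Drinfeld type.
\item[(c)] $H^1(G,V^*)=0$ and $G$ has no exceptional factor.
\end{itemize}
Then (b) and (c) are equivalent. If $k$ is infinite, all three are equivalent.
\end{thm}

Of course (b) implies (a). We prove that (c) implies (b) in Section~\ref{sec:obstructions}, and the remaining implications in Section~\ref{sec:exceptional}. First we show that, for the groups on the list, the requirement $\Gamma_i=T_i$ only excludes scalars.

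\begin{lemma}\label{lem:normalizer}
Suppose $T_i$ is listed in (E1)--(E3), or is $\SL_n(2)$ or $\Sp_n(q)$ with $q$ even. If $\Gamma_i$ contains no scalar other than $1$, then $\Gamma_i=T_i$.
\end{lemma}

\begin{proof}
It suffices to see that the normalizer of $T_i$ in $\GL(V_i)$ is $\bar k^\times T_i$. An element normalizing a classical group is a scalar multiple of a matrix over the field of definition, and it preserves the defining form, if there is one, up to a scalar. In the symplectic and orthogonal cases this last scalar is a square, as $q$ is even. In the linear and unitary cases, $n$ is prime to $q-1$ and to $q+1$, respectively. So in each case a scalar multiple of the element lies in $T_i$. For a symmetric group, the element permutes the transvections, which are the transpositions, and so it induces an inner automorphism. For a dihedral group, the normalizer consists of monomial matrices, and $\diag(x,x^{-1})$ normalizes the group only if $x^{2a}=1$, that is, $x^a=1$.
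\end{proof}

\section{Obstructions to deforming the group action}\label{sec:obstructions}

Assume (c), and let $\cH_{\ld,\kappa}$ have the PBW property. By Theorem~\ref{thm:criterion} and \eqref{shapiro}, we must show that $\theta_s=0$ for each transvection $s$. Everything in sight is compatible with field extension, so we take $k=\bar k$. By Lemma~\ref{lem:gauge} and \eqref{shapiro}, we may assume that $c_a=0$ unless $a$ is a transvection.

Call two transvections $s,t$ {\bf opposite} if $f_s(\alpha_t)f_t(\alpha_s)\neq0$. Two transvections that are not opposite generate a $p$-group. So by the Baer--Suzuki theorem, each transvection in a factor $T_i$ has an opposite conjugate in $T_i$. The next lemma is the one place in this section where the quadratic condition (2) is used.

\begin{lemma}\label{lem:opposite}
Let $s,t\in G$ be opposite transvections, and let $g\in Z^\circ(s)\cap Z(t)$. If $p=2$, assume that $\theta_s(s)=0$. Then $\theta_s(g)=0$.
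\end{lemma}

\begin{proof}
We have $V=U\oplus X$, where $U=k\alpha_s+k\alpha_t$ and $X=V^s\cap V^t$. Let $L=G\cap\SL(U)$, with $\SL(U)$ acting trivially on $X$. The element $g$ preserves $X$ and fixes $\alpha_s$ and ${}^t\alpha_s$, which span $U$. Hence $g$ centralizes $L$.

Suppose $p$ is odd. The group $\langle s,t\rangle$ is irreducible on $U$, so it contains $-1_U$ by Theorem~\ref{thm:kantor}. Apply \eqref{kill} with $z=-1_U$.

Now suppose $p=2$, and let $h=st$. Its trace on $U$ is $f_s(\alpha_t)f_t(\alpha_s)\neq0$, so its eigenvalues on $U$ are distinct and different from $1$. Thus $V^h=X$ and $(h-1)V=U$. Moreover, the centralizer $A$ of $h$ in $L$ is diagonalizable, has odd order, and is inverted by $s$.

Suppose $h=rr'$ for transvections $r,r'\in G$. Their hyperplanes meet in $X$ and their root lines span $U$, so $r,r'\in L$. Both are involutions, so they invert $h$ and lie in the coset $As$. Since $|A|$ is odd, $A$ permutes $As$ simply transitively by conjugation. Therefore the factorizations of $h$ into two transvections are the pairs $(asa^{-1},ata^{-1})$ with $a\in A$, and these are distinct.

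Using Lemma~\ref{lem:gauge} with $\gamma$ supported on transvections, we may assume that $c$ vanishes on the odd order group $A$. This does not change $\theta_s$. Then $c(axa^{-1})={}^ac(x)$ for all $a\in A$ and $x\in G$. In particular, $c(g)$ is $A$-invariant, and the summands of $Q_h(g)$ in \eqref{Q} are the $A$-translates of the summand for $(s,t)$. They lie in $C^2_h\cong\Wedge^2U^*$, on which $A$ and $g$ act trivially. The identity $0=c(h)=c(s)+{}^sc(t)$ gives $c_s(t)=-c_s(s)=0$. So Proposition~\ref{prop:cocycle} yields
$$0={}^g\kappa_h-\kappa_h=Q_h(g)=|A|\;c_s(g)\wedge c_t(g).$$
Finally, $t=asa^{-1}$ for some $a\in A$, whence $c_t(g)={}^ac_s(g)$. As $f_s$ and $f_t$ are linearly independent, $c_s(g)=0$.
\end{proof}

\begin{proof}[Proof that (c) implies (b)]
Let $s$ be a transvection in the factor $T=T_i$, and let $n=\dim V_i$.

Suppose first that some $z\in G_i$ acts on $V_i$ by a scalar other than $1$. Then $z$ centralizes $T$ and lies in $Z(s)\setminus Z^\circ(s)$, so $\theta_s(s)=0$ by \eqref{kill}. Lemma~\ref{lem:opposite} now shows that $\theta_s$ vanishes on $K_i$. Since $[z,g]\in K_i$ for all $g\in Z^\circ(s)$, we get $\theta_s=0$ from \eqref{kill}.

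Now suppose that $\Gamma_i$ has no scalar other than $1$. By Lemma~\ref{lem:normalizer} and (c), the group $T$ is not listed in (E1)--(E3). By Theorem~\ref{thm:kantor}, it belongs to one of the three cases below. In each we show that $\theta_s$ vanishes on $Z^\circ(s)\cap T$. We set $m=q-1$ for linear groups and $m=q+1$ for unitary groups.

\emph{Case 1: $T$ is monomial and $n\geq 3$.} Here $s$ interchanges two coordinate axes, say the first two. Choose an $a$-th root of unity $x\neq1$. The element $z=\diag(x,x,x^{-2},1,\ldots,1)$ of $T$ lies in $Z(s)\setminus Z^\circ(s)$. For $g\in Z^\circ(s)\cap T$, the commutator $[z,g]$ is diagonal. It has odd order and is thus killed by $\theta_s$. Apply \eqref{kill}.

\emph{Case 2: $T$ is $\SL_3(q)$ or $\SU_3(q)$.} In a suitable basis of $V_i$, the only nonzero entry of $s-1$ is in position $(1,3)$, and
\begin{equation}\label{rank3}
Z(s)\cap T=P\rtimes\{d_x:x^m=1\},\qquad d_x=\diag(x,x^{-2},x),
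\end{equation}
where $P$ is the group of upper unitriangular matrices in $T$. The element $d_x$ multiplies $f_s$ by $x^{-1}$, so $Z^\circ(s)\cap T=P$. In the linear case, $P/[P,P]\cong\FF_q\oplus\FF_q$, with $d_x$ acting by $x^3$ and $x^{-3}$. In the unitary case, $P/[P,P]\cong\FF_{q^2}$, with $d_x$ acting by $x^3$. The additive maps from a finite field to $k$ have a basis consisting of maps $u\mapsto u^{p^j}$. If $\theta_s$ is nonzero on $P$, its equivariance under the $d_x$ therefore implies that
$$m\ \text{ divides }\ 3p^j\pm1$$
for some $j\geq 0$ and some sign. As $q\equiv\pm1\pmod m$, we may assume that $p^j\leq q/p$.

We check that this forces $T$ to be listed in (E3), a contradiction. For $p=3$ there is nothing to do. For $p\geq5$, the inequalities $q-1\leq m\leq 3q/p+1$ give $q=5$ and $m=4$. Let $p=2$, so that $m$ is odd. If $j=0$, then $m=1$ and $T=\SL_3(2)$. Otherwise $q\geq4$, and $3\cdot 2^j\pm1$ is odd and less than $3m$, hence equal to $m$. Then $q=3\cdot2^j\pm2$, which forces $j=1$. So $m$ is $5$ or $7$, and $T$ is $\SU_3(4)$ or $\SL_3(8)$.

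\emph{Case 3: $n\geq4$, and $T$ is $\SL_n(q)$, $\SU_n(q)$, or $\Sp_n(q)$ with $q$ even, but not $\Sp_4(2)$.} Choose a conjugate $t\in T$ opposite to $s$. Then $Z^\circ(s)\cap T=P\rtimes L$. Here $P$ is the usual unipotent radical, which contains $s$, and $L$ is the subgroup $\SL_{n-2}(q)$, $\SU_{n-2}(q)$, or $\Sp_{n-2}(q)$ that centralizes both $s$ and $t$. We claim that $P$ lies in the commutator subgroup of $PL$. Granting this, $\theta_s$ vanishes on $P$, hence at $s$, and then on $L$ by Lemma~\ref{lem:opposite}.

Let $P_0\subset P$ be the subgroup of elements of $T$ of the form $1+u\,\alpha_s\ot f_s$ on $V_i$, with $u$ a scalar. The quotient $P/P_0$ is the natural module of $L$, or in the linear case the sum of this module and its dual. Hence $P=[P,L]P_0$. In the linear and unitary cases $P_0=[P,P]$, and the claim follows.

In the symplectic case, write $\tau_w(v)=v+\langle v,w\rangle w$ and $s=\tau_\alpha$. For a nonzero $w$ in the natural module of $L$ and $b\in\FF_q$, the transvections $\tau_w\in L$ and $\tau_{w+b\alpha}$ are conjugate under $P$. So $\tau_w\tau_{w+b\alpha}\in[P,L]$. If the $w_j$ are nonzero and pairwise orthogonal and $\sum b_jw_j=0$, then
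$$\prod_j\tau_{w_j}\tau_{w_j+b_j\alpha}=\tau_{b\alpha},\qquad b=\sum_j b_j .$$
Every nonzero $b$ is obtained using two terms if $q>2$, and using three terms if $q=2$ and $n\geq6$. Thus $P_0\subset[P,L]$, which proves the claim.

It remains to pass from $Z^\circ(s)\cap T$ to $Z^\circ(s)$. Unless $T$ is symplectic or $\SL_n(2)$, it contains an element $z$ of $Z(s)\setminus Z^\circ(s)$. One was given in Case~1, and otherwise we take $\diag(x,x^{-2},1,\ldots,1,x)$ with $x^m=1\neq x$. For $g\in Z^\circ(s)$ we have $[z,g]\in Z^\circ(s)\cap T$, so $\theta_s=0$ by \eqref{kill}. If $T$ is symplectic or $\SL_n(2)$, then $\Gamma_i=T$ by Lemma~\ref{lem:normalizer}. So $Z^\circ(s)=(Z^\circ(s)\cap T)\times K_i$, and $\theta_s$ vanishes on $K_i$ by Lemma~\ref{lem:opposite}.
\end{proof}

\section{Graded affine Hecke algebras for the exceptional groups}\label{sec:exceptional}

We now construct algebras that are not of Drinfeld type whenever (c) fails. Suppose first that $H^1(G,V^*)\neq0$. Take $c=c_1$ to be a cocycle with values in $V^*$ that is not a coboundary. Since $c_1(1)=0$, every $Q_h(g)$ vanishes. By Proposition~\ref{prop:cocycle} and Theorem~\ref{thm:criterion}, the algebra $\cH_{\ld,0}$ has the PBW property and is not of Drinfeld type. So (a) and (b) fail over any field.

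For the rest of the section we assume that $H^1(G,V^*)=0$ and that $T=T_1$ is an exceptional factor. Thus $G_1=T\times K_1$. In each group on the list, the transvections of $V_1$ form a single conjugacy class $\cS$, so all of them are transvections of $V$. Let
$$C_\cS=\bigoplus_{s\in\cS}kf_s\,s .$$
We take $k$ to be infinite until the last paragraph of the proof.

\subsection{Induction from a factor}
It suffices to work with the group $T$.

\begin{lemma}\label{lem:induce}
Let $c^0$ be a cocycle of $T$ with values in $C_\cS$ for which $Q_h(g)=0$ for all $g,h\in T$. Inflate $c^0$ to $G_1$. Then there is a cocycle $c$ of $G$, supported on the conjugates of $\cS$, for which all $Q_h(g)$ vanish and $c_s(g)=c^0_s(g)$ for $s\in\cS$ and $g\in G_1$.
\end{lemma}

\begin{proof}
The inflation makes sense because $K_1$ acts trivially on $C_\cS$. Let $x_1=1,x_2,\ldots$ represent the cosets in $G/G_1$. The sets $\cS_j=x_j\cS x_j^{-1}$ lie in distinct factors. For $g\in G$, let $g_j=x_j^{-1}gx_{j'}$, with $j'$ chosen so that $g_j\in G_1$. Define the induced cocycle
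$$c(g)=\sum_j{}^{x_j}c^0(g_j).$$
If $t\in\cS_j$, then $t_i=x_i^{-1}tx_i$ for every $i$, and this lies in $K_1$ for $i\neq j$. Hence $c(t)={}^{x_j}c^0(x_j^{-1}tx_j)$. Consequently, for $r\in\cS_i$ and $t\in\cS_j$ with $i\neq j$, we have $rt=tr$ and $c_r(t)=c_t(r)=0$. The terms of \eqref{Q} indexed by $(r,t)$ and $(t,r)$ then cancel. The terms with both $r$ and $t$ in $\cS_j$ add up to the $x_j$-translate of the sum \eqref{Q} for $c^0$ at $g_j$, which is zero.
\end{proof}

If the homomorphism $\theta_s$ attached to $c^0$ is nonzero, the lemma produces a PBW algebra $\cH_{\ld,0}$ that is not of Drinfeld type. Our task is to find such a $c^0$ in each of (E1)--(E3).

\subsection{The groups in (E1)}
Here $p=2$ and $T$ preserves a symplectic form on $V_1$. It follows that $Z(s)\cap T$ fixes $f_s$. We may therefore scale the $f_s$ so that $\sum_{s\in\cS}f_s\,s$ is $T$-invariant. There is a homomorphism $\epsilon:T\to\FF_2$ equal to $1$ on $\cS$: the Dickson invariant for an orthogonal group, and the sign for a symmetric or dihedral group. Set
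$$c^0(g)=\epsilon(g)\sum_{s\in\cS}f_s\,s .$$
This is a cocycle with $\theta_s(s)=f_s\neq0$. Every term of \eqref{Q} contains the factor $(\epsilon(g)-1)\epsilon(g)=0$.

\subsection{A cancellation of poles}
For the remaining groups we use an auxiliary $kT$-module $W$ on which each $s\in\cS$ acts as a transvection. Let $\phi_s$ be a linear form with kernel $W^s$. Suppose we are given rational functions on $W\times W$ of the form
$$\omega_s(\xi,\eta)=\frac{B_s(\xi,\eta)}{\phi_s(\xi)\phi_s(\eta)}\,f_s\qquad(s\in\cS),$$
with $B_s$ bilinear, such that
\begin{equation}\label{omega}
\omega_s(\xi,\eta)+\omega_s(\eta,\zeta)=\omega_s(\xi,\zeta),\qquad
{}^g\omega_s(\xi,\eta)=\omega_{gsg^{-1}}({}^g\xi,{}^g\eta)
\end{equation}
for all $g\in T$. As $k$ is infinite, we may fix $\xi\in W$ lying on none of the hyperplanes $W^s$. By \eqref{omega}, the formula
\begin{equation}\label{c0}
c^0_s(g)=\omega_s(\xi,{}^g\xi)
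\end{equation}
defines a cocycle of $T$ with values in $C_\cS$.

\begin{lemma}\label{lem:poles}
For the cocycle \eqref{c0},
$$Q_h(g)=\sum\omega_r({}^t\xi,{}^g\xi)\wedge\omega_t(\xi,{}^g\xi),$$
where the sum is over only those $r,t\in\cS$ with $rt=h$ and $W^r=W^t$.
\end{lemma}

\begin{proof}
Since $c^0_r(g)-c^0_r(t)=\omega_r({}^t\xi,{}^g\xi)$, it suffices to show that
$$\Phi(\eta)=\sum_{rt=h,\ W^r\neq W^t}\omega_r({}^t\xi,\eta)\wedge\omega_t(\xi,\eta)$$
is identically zero. This is a rational function on $\PP(W)$, and it vanishes at $\eta=\xi$ because $\omega_t(\xi,\xi)=0$. So it is enough to prove that $\Phi$ has no pole along any hyperplane $Y$.

The terms that can have a pole along $Y$ come in pairs, indexed by $(s,t)$ and $(sts^{-1},s)$, where $st=h$ and $W^s=Y\neq W^t$. The sum of such a pair is
$$\omega_s({}^t\xi,\eta)\wedge\omega_t(\xi,\eta)-\omega_s(\xi,\eta)\wedge\omega_{sts^{-1}}({}^s\xi,\eta).$$
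The difference $\omega_s({}^t\xi,\eta)-\omega_s(\xi,\eta)$ does not depend on $\eta$, and
$$\omega_{sts^{-1}}({}^s\xi,\eta)={}^s\omega_t(\xi,{}^{s^{-1}}\eta).$$
By \eqref{absorb}, the sum of the pair thus differs by a function regular along $Y$ from
$$\omega_s(\xi,\eta)\wedge\big(\omega_t(\xi,\eta)-\omega_t(\xi,{}^{s^{-1}}\eta)\big).$$
The first factor has at most a simple pole along $Y$. The second is regular along $Y$ and vanishes there, since $s$ fixes $Y$ pointwise.
\end{proof}

We make two observations before applying the lemma. First, the traces of $T$ on $V_1$ differ from its traces on $V$ by an integer. So $k$ contains the field of definition of $T$, which is $\FF_q$ for $\SL_n(q)$ and $\FF_{q^2}$ for $\SU_3(q)$. Second, if two transvections share neither a root line nor a hyperplane, their product is neither a transvection nor the identity. Hence a group whose nonidentity elements are all transvections has a common root line or a common hyperplane.

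\subsection{The groups in (E3)}
Let $m$ be as in \eqref{rank3}, and define $e$ by the following table:
$$
\begin{array}{c|c|c|c|c|c}
T&\SL_3(q),\ \SU_3(q)\ \ (p=3)&\SL_3(2)&\SU_3(4)&\SL_3(5)&\SL_3(8)\\ \hline
e&q^2/3&1&2&-1&-2
\end{array}
$$
In every case, $|e|$ is a power of $p$ and $3e\equiv1\pmod m$. Let $W=k^3$ be the natural module twisted by raising matrix entries to the power $|e|$, and dualized if $e<0$.

Fix $s$ as in \eqref{rank3}. Write $s=1+\beta_s\ot\phi_s$ on $W$, and set
\begin{equation}\label{omega3}
\omega_s(\xi,\eta)=\frac{\det(\beta_s,\xi,\eta)}{\phi_s(\xi)\phi_s(\eta)}\,f_s .
\end{equation}
The first identity in \eqref{omega} holds because $\beta_s$ and the differences of the vectors $\xi/\phi_s(\xi)$, $\eta/\phi_s(\eta)$, $\zeta/\phi_s(\zeta)$ all lie in the plane $W^s$. The group $P$ fixes $\beta_s$, $\phi_s$, and $f_s$, while $d_x$ multiplies them by $x^e$, $x^{-e}$, and $x^{-1}$. Since $x^{3e-1}=1$, the function \eqref{omega3} is invariant under $Z(s)\cap T$. Translating the triple $(\beta_s,\phi_s,f_s)$ by elements of $T$ therefore gives well-defined functions $\omega_r$, for all $r\in\cS$, that satisfy \eqref{omega}.

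Choose coordinates on $W$ in which $P$ is upper unitriangular. For $g\in P$, formulas \eqref{c0} and \eqref{omega3} show that $\theta_s(g)$ is a fixed nonzero multiple of $g_{23}f_s$, where $g_{23}$ is the $(2,3)$ entry of $g$ on $W$. The multiple does not depend on $\xi$. In particular, $\theta_s\neq0$. It remains to show that the sum in Lemma~\ref{lem:poles} is zero.

Suppose $e>0$. If $W^r=W^t$, then $r$ and $t$ have the same hyperplane in $V_1$. We claim that they have the same hyperplane in $V$, so that $f_r\wedge f_t=0$ and every term of the sum vanishes. In the linear case, the elements of $\cS$ with a given hyperplane in $V_1$ form a group together with $1$. They have no common root line in $V_1$, hence none in $V$, so they have a common hyperplane in $V$. In the unitary case, we may assume after conjugation that $r$ and $t$ lie in the center of $P$. Then $f_r$ and $f_t$ are eigenvectors of $d_x$ with eigenvalue $x^{-1}$, and we choose $x\neq1$. Some nontrivial linear combination of the two vanishes on $V'$, where $V_1=V'/V''$. Since $T$ acts unipotently on $(V\ot\bar k)/V'$, this combination is zero. The claim follows.

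Suppose $e<0$, so that $T$ is $\SL_3(5)$ or $\SL_3(8)$. Now $W^r=W^t$ means that $r$ and $t$ have the same root line in $V_1$. The transvections with this root line form, together with $1$, a group $E\cong\FF_q^2$. They have no common hyperplane, so they have a common root line $k\alpha$ in $V$ as well. They also have a common hyperplane $\ker\phi$ in $W$. A subgroup $\SL_2(q)$ of $T$ fixes $\alpha$ and $\phi$ and permutes $E\setminus\{1\}$ transitively. After scaling $\alpha$ and $\phi$, we may thus take the triples defining the $\omega_r$, for $r\in E\setminus\{1\}$, to be $(\beta_r,\phi,f_r)$, where
$$r=1+\alpha\ot f_r\ \text{ on } V\qquad\text{and}\qquad r=1+\beta_r\ot\phi\ \text{ on } W.$$
With $f_1=0$ and $\beta_1=0$, both $f_r$ and $\beta_r$ are additive functions of $r\in E$. For $h\in E$ and $\eta={}^g\xi$, the contribution of $E$ to the sum in Lemma~\ref{lem:poles} is
$$\frac{1}{\phi(\xi)^2\phi(\eta)^2}\sum_{r\in E}\det\big(\beta_r,\ \xi+\phi(\xi)\beta_t,\ \eta\big)\det(\beta_t,\xi,\eta)\;f_r\wedge f_t,\qquad t=r^{-1}h .$$
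The summand is a polynomial of degree at most $5$ in the coordinates of $r$ over $\FF_p$. The sum over $\FF_p^N$ of a polynomial of degree less than $N(p-1)$ is zero. Here $N(p-1)$ is $8$ for $q=5$ and $6$ for $q=8$, so the contribution vanishes.

\subsection{The groups in (E2)}
Let $P$ be the group of matrices $s_u=\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$ in $T=\SL_2(q)$, and let $D$ be the group of matrices $\diag(x,x^{-1})$ in $T$. We first show that $P$ has a common hyperplane in $V$. For this we may assume that $k=\bar k$.

If not, then $P$ has a common root line in $V$. As $T$ is generated by two conjugates of $P$, the root lines of the elements of $\cS$ span a $G_1$-submodule $U\cong V_1$ of $V$. Let $N\subset V^*$ be the span of the $f_s$ for $s\in\cS$. It is a $G_1$-submodule on which $K_1$ acts trivially, and restriction $N\to U^*$ is onto. Since $|D|$ is odd, the second coordinate function on $U$ lifts to an eigenvector $f\in N$ of $D$, on which $\diag(x,x^{-1})$ acts by $x$. This $f$ vanishes on the root line of $P$, so it is fixed by $P$. The map
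$$s_u\mapsto\sqrt u\,f$$
is a $D$-equivariant homomorphism, so it defines a class in $H^1(P,N)^D=H^1(PD,N)$. Distinct Sylow $2$-subgroups of $T$ intersect trivially, so this class extends to $T$. We inflate it to $G_1$. Its image in $H^1(P,U^*)$ is nonzero, because coboundaries are linear in $u$ and $q>2$. Hence $H^1(G_1,N)\to H^1(G_1,U^*)$ is nonzero.

Commuting transvections $s,t$ satisfy $f_s(\alpha_t)=0$, so $N$ vanishes on ${}^gU$ for $g\notin G_1$. The composite
$$\Ind_{G_1}^GN\longrightarrow V^*\longrightarrow(\Ind_{G_1}^GU)^*=\Ind_{G_1}^GU^*$$
is therefore induced from $N\to U^*$. Shapiro's lemma gives $H^1(G,V^*)\neq0$, contrary to our assumption. So $P$ does have a common hyperplane in $V$.

Now let $W=k^2$ be the natural module, let $s=s_1$, and let $\phi_s$ be the second coordinate function. Set
$$\omega_s(\xi,\eta)=\frac{\det(\xi,\eta)}{\phi_s(\xi)\phi_s(\eta)}\,f_s .$$
This function satisfies the first identity in \eqref{omega}, and it is invariant under $Z(s)\cap T=P$. So it extends to a family satisfying \eqref{omega}. The cocycle \eqref{c0} has $\theta_s(s_u)=uf_s$, so $\theta_s\neq 0$. If $W^r=W^t$, then $r$ and $t$ lie in one conjugate of $P$, and hence $f_r\wedge f_t=0$. By Lemma~\ref{lem:poles}, all $Q_h(g)$ vanish.

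\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
We have shown that (a) implies (c) when $k$ is infinite. It remains to show that (b) fails when $k$ is finite, $H^1(G,V^*)=0$, and $G$ has an exceptional factor. Carry out the construction above over $\bar k$, choosing $f_s$, $\beta_s$, and $\phi_s$ to be defined over $k$. Only $\xi$ may fail to be rational. In each case we found that $\theta_s$ does not depend on $\xi$ and takes values in $kf_s$. By \eqref{shapiro}, the nonzero class of $c$ is therefore defined over $k$. Lemma~\ref{lem:gauge} then gives a PBW algebra $\cH_{\ld',\kappa'}$ over $\bar k$, with the same class, for which $\ld'$ is defined over $k$. For this fixed $\ld'$, the conditions of Theorem~\ref{thm:SW} form an inhomogeneous linear system for $\kappa$ with coefficients in $k$. The system has a solution over $\bar k$, hence one over $k$. The resulting algebra is not of Drinfeld type, by Theorem~\ref{thm:criterion}.
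\end{proof}

\section{Examples}\label{sec:examples}

We begin by writing out one family of the algebras just constructed.

\begin{example}
Let $k$ be algebraically closed of characteristic $3$, and let $G$ be $\SL_3(q)$ or $\SU_3(q)$ acting on $V=k^3$, with $q$ a power of $3$. Choose $\xi\in V$ fixed by no transvection of $G$. Consider the algebra generated by $S(V)$ and $kG$ with relations
$$
gv={}^gv\,g+\sum_{s}\left(\frac{\det(\alpha_s,\xi,{}^g\xi)}{f_s(\xi)\,f_s({}^g\xi)}\right)^{1/3}f_s({}^gv)\;sg ,
$$
where $s=1+\alpha_s\ot f_s$ runs over the transvections in $G$. This is the algebra given by \eqref{c0} and \eqref{omega3}, since the $e$-th power map is the cube root on $\FF_{q^2}$. It has the PBW property and is not of Drinfeld type.
\end{example}

For the natural module of $\SL_n(q)$, the group $H^1(G,V^*)$ vanishes except for $\SL_3(2)$ and for $\SL_2(q)$ with $q\geq4$ even~\cite{Bell}. Theorem~\ref{thm:main} thus has the following consequence.

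\begin{cor}
Let $G=\SL_n(q)$ act on $V=k^n$, where $n\geq2$ and $k\supset\FF_q$. Every PBW algebra $\cH_{\ld,\kappa}$ is of Drinfeld type, except precisely when $n=2$ and $q$ is even, or $n=3$ and $q$ is $2$, $5$, $8$, or a power of $3$.
\end{cor}

In view of Theorem~\ref{thm:criterion}, one might hope that for every finite linear group, (a) and (b) are simply equivalent to $H^1(G,C^1)=0$. The next two examples disprove this in every positive characteristic.

\begin{example}
Let $G=\SL_4(2)$ act on $k^4$ with $p=2$. The centralizer of a transvection $s$ fixes $f_s$ and maps onto $\SL_2(2)$, hence onto $\ZZ/2$. So $H^1(G,C^1)\neq0$ by \eqref{shapiro}. Nevertheless (b) holds, by the corollary.
\end{example}

\begin{example}
Let $p$ be odd. Let $V$ have basis $\alpha_1,v_1,\alpha_2,v_2$, let $f_i$ be the coordinate function of $v_i$, and set $s_i=1+\alpha_i\ot f_i$. Define
$$G_0=\langle s_1,s_2\rangle\rtimes\big\{\diag\big(y^{-1},(xy)^{-1},x^{-1},(xy)^{-1}\big):x,y\in\FF_p^\times\big\}.$$
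The diagonal element shown conjugates $s_1$ to $s_1^x$ and $s_2$ to $s_2^y$, and it multiplies each $f_i$ by $xy$. By the K\"unneth formula, its eigenvalues on $H^1(\langle s_1,s_2\rangle,V^*)$ are $y/x$, $x$, $x/y$, and $y$. Hence $H^1(G_0,V^*)=0$. The transvections in $G_0$ are the nontrivial powers of $s_1$ and $s_2$. The group $H^1(Z(s_1),kf_1)$ is one-dimensional, with
$$\theta_{s_1}(s_1)=0,\qquad\theta_{s_1}(s_2)=uf_1\qquad(u\in k).$$
Represent a nonzero class by a cocycle supported on the powers of $s_1$. All its components are multiples of $f_1$, so all $Q_h(g)$ vanish. Thus (a) fails for $G_0$, although $H^1(G_0,V^*)=0$ and $p$ may be arbitrarily large. So the hypothesis on normal $p$-subgroups cannot be omitted from Theorem~\ref{thm:main}.

Now let $G$ be generated by $G_0$ and the involution that interchanges the subscripts $1$ and $2$. Then $H^1(G,V^*)=0$, all transvections are conjugate, and $Z(s_1)$ is unchanged. So $H^1(G,C^1)$ is one-dimensional, with $\theta_{s_1}(s_2)=uf_1$ and $\theta_{s_2}(s_1)=uf_2$. Take a PBW algebra, with $c$ supported on transvections, and let $h=s_1s_2$. Since $s_1$ acts trivially on $C^2_h=k\,f_1\wedge f_2$, Proposition~\ref{prop:cocycle} gives
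$$0={}^{s_1}\kappa_h-\kappa_h=Q_h(s_1)=-u^2\,f_1\wedge f_2 .$$
Hence $u=0$. So (b) holds for $G$ even though $H^1(G,C^1)\neq0$.
\end{example}

\end{document}
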